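\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Gen}{\mathfrak{S}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\restate}[2]{\medskip\noindent\textbf{#1.} \emph{#2}\medskip}

\begin{document}
\title{Connected summands of strong L-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational homology sphere is a strong L-space if it has a Heegaard diagram with exactly one Floer generator in each $\Spinc$ structure. Greene and Levine asked whether every connected summand of a strong L-space is a strong L-space. We prove that it is. In fact, the prime decomposition can be read off from the intersection graph of any strong diagram, in analogy with Menasco's theorem on alternating links.

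The main difficulty is to exclude integer homology sphere summands, because those which are L-spaces have not been classified. We lift the diagram to a finite cover and compare the correction terms of the cover with the range of an Alexander grading. This shows that the fundamental group of such a summand has no non-trivial finite quotient.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the prime decomposition of those 3-manifolds whose Heegaard Floer chain complex is as small as their first homology permits. All 3-manifolds are closed, connected and oriented.

\begin{definition}[Levine--Lewallen \cite{LevineLewallen}]
A Heegaard diagram of a rational homology sphere $Y$ is strong if it has exactly $\det(Y):=|H_1(Y;\Z)|$ generators. If $Y$ has a strong diagram, it is called a strong L-space.
\end{definition}

Branched double covers of non-split alternating links are strong L-spaces by a result of Greene \cite{Greene}. A connected sum of strong diagrams is strong. Greene and Levine asked for the converse at the level of manifolds \cite[Section 8]{GL}: are all summands of a strong L-space strong? We answer this question.

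\restate{Theorem \ref{summands}}{A connected sum $Y_1\# Y_2$ is a strong L-space if and only if both $Y_1$ and $Y_2$ are strong L-spaces.}

This was known when $Y_1\#Y_2$ has determinant one \cite{LevineLewallen}, has determinant at most eight, or has a strong diagram of genus two \cite[Theorems 1.5 and 1.6]{GL}. For branched double covers of alternating links it follows from work of Menasco \cite{Menasco} and Kim--Tollefson \cite{KT}.

Menasco's theorem says that a composite alternating link looks composite in a reduced alternating diagram. We obtain a statement of the same kind. Let $G_0(H)$ be the bipartite graph with a vertex for each curve of a diagram $H$, and an edge for each intersection point which belongs to at least one generator.

\restate{Theorem \ref{visible}}{Let $H$ be a strong diagram of $Y$. The non-trivial prime summands of $Y$ correspond bijectively to the components of $G_0(H)$ with more than one edge. Each such component is the intersection graph of a strong diagram of the corresponding summand.}

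If both $Y_1$ and $Y_2$ have non-trivial first homology, the additivity of correction terms already forces $G_0(H)$ to be disconnected. This is shown in Section \ref{homology}. The argument says nothing about a summand $Z$ which is an integer homology sphere. If $Z$ is an L-space, it contributes only a shift of gradings to Heegaard Floer homology. Ozsv\'ath and Szab\'o conjectured that such a $Z$ is a connected sum of Poincar\'e spheres, but we do not assume this. We prove directly the following

\restate{Theorem \ref{nosphere}}{If an integer homology sphere $Z$ is a connected summand of a strong L-space, then $Z\cong S^3$.}

The proof uses three ideas from the literature. Ni and Wu \cite{NiWu} bound differences of correction terms by the range of the Alexander grading of a knot, and their bound is attained by the knots presented by a strong diagram. Lee and Lipshitz \cite{LeeLipshitz} compute gradings by lifting diagrams to finite covers. Sarkar \cite{Sarkar} and Zemke \cite{Zemke} introduced maps associated with the basepoints of a link diagram. We show that the Ni--Wu bound is still attained in the covers induced from $Z$, and that the basepoint maps make it strict whenever the knot does not lift to a closed loop.

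\section{Heegaard diagrams and gradings}\label{gradings}

We work over $\F=\Z/2$ and follow \cite{OS1,OS2,OSlink}. An $n$-pointed diagram consists of a Heegaard diagram $H=(\Sigma,\alpha,\beta)$ and a set $\w$ of $n$ basepoints. Here each of $\Sigma\setminus\alpha$ and $\Sigma\setminus\beta$ has $n$ planar components, with one basepoint in each. Unless we say otherwise, $n=1$.

A \emph{generator} is a set of points of $\alpha\cap\beta$ with exactly one point on every curve. We write $\Gen(H)$ for the set of generators, and $\s_\w(x)$ for the $\Spinc$ structure of $x\in\Gen(H)$.

\begin{definition}
A domain from $x$ to $y$ is a rational linear combination $\psi$ of the closures of the components of $\Sigma\setminus(\alpha\cup\beta)$ such that $\partial(\partial\psi\cap\alpha)=y-x$. A combination whose boundary consists of entire curves is called periodic.
\end{definition}

Two generators are joined by a domain if and only if their $\Spinc$ structures differ by a torsion class. They are joined by an integral domain if and only if their $\Spinc$ structures agree. In a singly pointed diagram of a rational homology sphere, the periodic domains are the multiples of $\Sigma$.

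We denote by $n_p(\psi)$ the multiplicity of $\psi$ at a point $p$, and put $n_\w=\sum_{w\in\w}n_w$. The Maslov index is given by Lipshitz's formula \cite{Lipshitz}
\[
\mu(\psi)=e(\psi)+n_x(\psi)+n_y(\psi),
\]
where $e$ is the Euler measure and $n_x$ is the sum of the average multiplicities at the points of $x$. It does not involve the basepoints. Generators with torsion $\Spinc$ structures carry the relative $\Q$-grading
\begin{equation}\label{grading}
\gr_\w(x)-\gr_\w(y)=\mu(\psi)-2n_\w(\psi),
\end{equation}
where $\psi$ is any domain from $x$ to $y$. By \cite{LeeLipshitz} this is the relative grading underlying the absolute grading of Ozsv\'ath and Szab\'o.

A diagram is \emph{admissible} if every non-zero periodic domain which vanishes at all basepoints has coefficients of both signs. For an admissible diagram and a torsion $\Spinc$ structure $\s$, let $CF^-(H,\w,\s)$ be the Floer complex over $\F[U]$ in which \emph{all basepoints carry the same variable}.

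We shall need correction terms of manifolds with positive first Betti number. For torsion $\s$, let $d(Y,\s)$ be the largest degree of a homogeneous element of $HF^-(Y,\s)$ which is not $U$-torsion, normalised so that $d(S^3)=0$. Such elements exist because $HF^\infty(Y,\s)\neq0$. Indeed, with totally twisted coefficients this group is $\F[U,U^{-1}]$ with trivial action of $H^1(Y;\Z)$ \cite[Theorem 10.12]{OS2}, and Nakayama's lemma gives the untwisted statement.

We use the following known facts.

\begin{prop}\label{facts}
\begin{enumerate}
\item[(i)] For two basepoints $w,z$ of a singly pointed diagram, the class $\s_z(x)-\s_w(x)$ does not depend on $x$ \cite[Lemma 2.19]{OS1}.
\item[(ii)] We have $d(Y_1\#Y_2,\s_1\#\s_2)=d(Y_1,\s_1)+d(Y_2,\s_2)$.
\item[(iii)] For an admissible $n$-pointed diagram of $Y$ and torsion $\s$, there are isomorphisms of $\F[U]$-modules
\[
H_*\big(CF^-(H,\w,\s)\big)\cong HF^-(Y,\s)\otimes_\F H_*(T^{n-1};\F).
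\]
They respect the grading \eqref{grading} up to a shift which is independent of $\s$.
\end{enumerate}
\end{prop}

Part (ii) follows from the K\"unneth formula for $CF^-$ \cite[Section 6]{OS2}, since the free part of the homology of a tensor product over $\F[U]$ is the tensor product of the free parts. For (iii) see \cite[Sections 4 and 6]{OSlink}, and \cite{LeeLipshitz,ZemkeGradings} for the gradings. Heegaard moves preserve the relative grading. Adding a basepoint replaces the complex by the mapping cone of the difference of two basepoint variables, and this difference is zero in our convention.

\begin{definition}
For a generator $x$ with $\s_\w(x)$ torsion, let $t_\w(x)\in\Z$ be the largest degree of a homogeneous non-torsion class in $H_*(CF^-(H,\w,\s_\w(x)))$, when the complex is graded so that $x$ has degree $0$.
\end{definition}

By \eqref{grading} and Proposition \ref{facts}(iii), every domain $\psi$ from $x$ to $y$ satisfies
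\begin{equation}\label{key}
t_\w(x)-t_\w(y)=d(Y,\s_\w(x))-d(Y,\s_\w(y))-\mu(\psi)+2n_\w(\psi).
\end{equation}

We call a generator $x$ \emph{solitary} if no other generator has the same $\Spinc$ structure. This does not depend on the basepoint. The complex of a solitary generator is $\F[U]\cdot x$, so that
\begin{equation}\label{solitary}
t_w(x)=0\quad\text{for every basepoint } w.
\end{equation}
For a rational homology sphere, $\widehat{HF}$ has Euler characteristic $\pm1$ in each $\Spinc$ structure \cite[Proposition 5.1]{OS2}. Hence in a strong diagram the map $\s_w:\Gen(H)\to\Spinc(Y)$ is a bijection, and every generator is solitary.

\section{Summands with non-trivial homology}\label{homology}

The \emph{intersection graph} $G(H)$ has a vertex for each curve and an edge for each point of $\alpha\cap\beta$. Its perfect matchings are the generators of $H$. The graph $G_0(H)$ is obtained from it by deleting the edges which lie in no perfect matching. For $e\in\alpha\cap\beta$, let $\chi_e(x)$ be $1$ if $e\in x$, and $0$ otherwise.

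Regularities imposed by the K\"unneth formula have been used before to obstruct reducibility, for instance by Hom, Lidman and Zufelt \cite{HLZ}. In our situation they take the following form.

\begin{lemma}\label{onevariable}
Let $H$ be a strong diagram of $Y=Y_1\#Y_2$. Identify $\Gen(H)$ with $\Spinc(Y_1)\times\Spinc(Y_2)$ by means of $\s_w$. Then each function $\chi_e$ depends on at most one of the two coordinates.
\end{lemma}

\begin{proof}
Choose points $p_1,\dots,p_4$, in cyclic order, in the four quadrants at $e$. By the boundary condition on domains there is a sign $\epsilon$ such that every domain $\psi$ from $x$ to $y$ satisfies
\[
\sum_{k=1}^4(-1)^k n_{p_k}(\psi)=\epsilon\,\big(\chi_e(x)-\chi_e(y)\big).
\]
By Proposition \ref{facts}(i) we have $\s_{p_k}(x)=\s_w(x)+h_k$, with $h_k\in H^2(Y;\Z)$ independent of $x$. Equations \eqref{key} and \eqref{solitary} give
\[
d(Y,\s_w(x)+h_k)-d(Y,\s_w(y)+h_k)=\mu(\psi)-2n_{p_k}(\psi).
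\]
In the alternating sum over $k$ the Maslov index cancels. Therefore
\[
\chi_e(x)=\text{const}-\frac{\epsilon}{2}\sum_{k=1}^4(-1)^k\,d(Y,\s_w(x)+h_k).
\]
By Proposition \ref{facts}(ii), the right-hand side has the form $f_1(\s_1)+f_2(\s_2)$, where $\s_w(x)=\s_1\#\s_2$. If neither $f_1$ nor $f_2$ were constant, this sum would take at least three values. But $\chi_e$ takes at most two.
\end{proof}

\begin{prop}\label{disconnected}
Let $H$ be a strong diagram of $Y_1\#Y_2$, with $\det(Y_1)>1$ and $\det(Y_2)>1$. Then $G_0(H)$ is disconnected.
\end{prop}

\begin{proof}
Say that an edge $e$ has type $i$ if $\chi_e$ is a non-constant function of the $i$-th coordinate. By Lemma \ref{onevariable}, an edge of $G_0(H)$ which has neither type lies in every generator, and so is adjacent to no other edge of $G_0(H)$.

As $\det(Y_1)>1$, there are two different generators with the same second coordinate. An edge belonging to only one of them has type $1$. Likewise there is an edge of type $2$.

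Let $e$ have type $1$ and $e'$ have type $2$. We can choose the first coordinate so that $\chi_e=1$ and the second so that $\chi_{e'}=1$. The resulting generator contains both $e$ and $e'$, so these edges have no common vertex. Thus the two types lie in different components of $G_0(H)$.
\end{proof}

\section{Lifting to finite covers}\label{covers}

In this section $H$ is an arbitrary diagram of a rational homology sphere $Y$, and $w,z$ are two points of $\Sigma\setminus(\alpha\cup\beta)$. Let $\gamma_{w,z}$ be a loop which runs from $w$ to $z$ in $\Sigma\setminus\alpha$ and returns in $\Sigma\setminus\beta$. Its free homotopy class in $Y$ is that of the knot presented by $(H,w,z)$. The Alexander grading is defined, up to an additive constant, by
\[
A(x)-A(y)=n_z(\psi)-n_w(\psi),
\]
where $\psi$ is any domain from $x$ to $y$.

Let $\pi:\widetilde Y\to Y$ be a connected regular cover of finite degree $n$. As in \cite{LeeLipshitz}, the preimage $\widetilde H=(\widetilde\Sigma,\widetilde\alpha,\widetilde\beta)$ of $H$ is an $n$-pointed diagram of $\widetilde Y$, for either of the sets $\w=\pi^{-1}(w)$ and $\z=\pi^{-1}(z)$. Each generator $x$ lifts to the generator $\widetilde x=\pi^{-1}(x)$. We have $\s_\w(\widetilde x)=\pi^*\s_w(x)$ and $\s_\z(\widetilde x)=\pi^*\s_z(x)$, and both of these are torsion.

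The preimage $\widetilde\psi$ of a domain $\psi$ from $x$ to $y$ is a domain from $\widetilde x$ to $\widetilde y$. It satisfies
\begin{equation}\label{lift}
\mu(\widetilde\psi)=n\,\mu(\psi),\qquad n_\w(\widetilde\psi)=n\cdot n_w(\psi),\qquad n_\z(\widetilde\psi)=n\cdot n_z(\psi).
\end{equation}
In the other direction, a 2-chain $\phi$ on $\widetilde\Sigma$ has a push-forward $\pi_*\phi$, with $n_w(\pi_*\phi)=n_\w(\phi)$ and $n_z(\pi_*\phi)=n_\z(\phi)$.

\begin{lemma}\label{admissible}
The diagram $\widetilde H$ is admissible with respect to $\w$ and with respect to $\z$.
\end{lemma}

\begin{proof}
Let $P\geq0$ be a periodic domain which vanishes on $\w$. Then $\pi_*P$ is periodic, hence a multiple of $\Sigma$, and it vanishes at $w$. So $\pi_*P=0$, and $P\geq 0$ forces $P=0$. The same argument applies to $\z$.
\end{proof}

The diagram $\widetilde H$ usually has many generators which are not lifts. Their Alexander gradings are nevertheless under control.

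\begin{lemma}\label{range}
Suppose that $x_+\in\Gen(H)$ maximises $A$. If $\phi$ is a domain from any generator $u$ of $\widetilde H$ to $\widetilde x_+$, then $n_\z(\phi)-n_\w(\phi)\leq0$.
\end{lemma}

\begin{proof}
Counted with multiplicity, the image $\pi_*u$ has exactly $n$ points on each curve of $H$. It is therefore the edge set of an $n$-regular bipartite multigraph. By K\"onig's theorem it is a sum of $n$ perfect matchings,
\[
\pi_*u=y_1+\dots+y_n,\qquad y_k\in\Gen(H).
\]
Choose domains $\psi_k$ from $y_k$ to $x_+$. The chain $\pi_*\phi-\sum_k\psi_k$ is periodic, so it is a multiple of $\Sigma$. Consequently
\[
n_\z(\phi)-n_\w(\phi)=\sum_{k=1}^n\big(A(y_k)-A(x_+)\big)\leq0. \qedhere
\]
\end{proof}

Fix $x_+$ as in the lemma, and let $\mathcal S$ be the set of generators of $\widetilde H$ which are joined to $\widetilde x_+$ by an integral domain. It carries the two $\Z$-gradings $\gr_\w$ and $\gr_\z$ of \eqref{grading}, which we normalise to vanish on $\widetilde x_+$. Put $\widetilde A=(\gr_\w-\gr_\z)/2$. This is integer valued, and Lemma \ref{range} says that
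\begin{equation}\label{nonpositive}
\widetilde A(u)\leq0\quad\text{for all }u\in\mathcal S.
\end{equation}

Number the basepoints so that $w_k$ and $z_k$ lie in the same component of $\widetilde\Sigma\setminus\widetilde\alpha$. Define a permutation $\sigma$ by requiring that $w_k$ and $z_{\sigma(k)}$ lie in the same component of $\widetilde\Sigma\setminus\widetilde\beta$. Then $\sigma(k)=k$ if and only if the lift of $\gamma_{w,z}$ starting at $w_k$ is closed.

On the free module with basis $\mathcal S$ over $\F[U_1,\dots,U_n,V_1,\dots,V_n]$, consider the link Floer differential
\[
Du=\sum_{v\in\mathcal S}\ \sum_{\substack{\phi\in\pi_2(u,v)\\ \mu(\phi)=1}}\#\widehat{\mathcal M}(\phi)\prod_{k=1}^nU_k^{n_{w_k}(\phi)}V_k^{n_{z_k}(\phi)}\;v .
\]
The sum is finite. Indeed, $n_\w(\phi)$ is determined by $u$ and $v$ through \eqref{grading}, only non-negative domains contribute, and Lemma \ref{admissible} applies. The count of boundary degenerations \cite[Section 4]{OSlink}, \cite[Lemma 2.1]{Zemke} gives
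\begin{equation}\label{curvature}
D^2=\omega\cdot\mathrm{id},\qquad\omega=\sum_{k=1}^n\big(U_kV_k+U_kV_{\sigma(k)}\big).
\end{equation}
Setting all $U_k=U$ and all $V_k=V$, we obtain a chain complex $(C,\partial)$ over $\F[U,V]$. It is bigraded by $(\gr_\w,\gr_\z)$. The maps $U$, $V$ and $\partial$ have bidegrees $(-2,0)$, $(0,-2)$ and $(-1,-1)$.

The next lemma is a relation between the basepoint maps of Sarkar and Zemke \cite{Sarkar,Zemke}. We recall its short proof.

\begin{lemma}\label{clifford}
If $\sigma(1)\neq1$, there are $\F[U,V]$-linear chain maps $\Phi,\Psi:C\to C$, of bidegrees $(1,-1)$ and $(-1,1)$, such that $\Phi\Psi+\Psi\Phi$ is chain homotopic to the identity.
\end{lemma}

\begin{proof}
Regard $D$ as a matrix of polynomials. Let $D'$ and $D''$ be its partial derivatives with respect to $U_1$ and $V_1$, and let $E$ be its mixed second derivative. Differentiating \eqref{curvature} gives
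\begin{align*}
D'D+DD'&=(V_1+V_{\sigma(1)})\cdot\mathrm{id},\\
D''D+DD''&=(U_1+U_{\sigma^{-1}(1)})\cdot\mathrm{id},\\
D'D''+D''D'+ED+DE&=\mathrm{id}.
\end{align*}
The last line uses $\sigma(1)\neq1$. Now set all $U_k=U$ and all $V_k=V$, and let $\Phi$ and $\Psi$ be the resulting specialisations of $D'$ and $D''$.
\end{proof}

\begin{prop}\label{gain}
Suppose that $\gamma_{w,z}$ has non-trivial image in the deck group of $\pi$. If $x_+$ maximises $A$ and $x_-$ minimises $A$, then
\[
t_\z(\widetilde x_+)\geq t_\w(\widetilde x_+)+1\qquad\text{and}\qquad t_\w(\widetilde x_-)\geq t_\z(\widetilde x_-)+1.
\]
\end{prop}

\begin{proof}
Exchanging $w$ and $z$ negates $A$ and reverses the loop, so it suffices to prove the first inequality. As the cover is regular, no lift of $\gamma_{w,z}$ is closed, and Lemma \ref{clifford} applies.

Let $C_j\subset C$ be the part on which $\widetilde A=j$. It is a complex over $\F[UV]$. We call a homology class of $C$ torsion if some power of $UV$ annihilates it. Setting $V=1$, respectively $U=1$, defines chain maps
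\[
e_\w:C_j\to CF^-(\widetilde H,\w,\s_\w(\widetilde x_+)),\qquad e_\z:C_j\to CF^-(\widetilde H,\z,\s_\z(\widetilde x_+)).
\]
They preserve $\gr_\w$ and $\gr_\z$ respectively, and they carry $UV$ to the variable of the target.

After inverting $UV$, the elements $V^{j-\widetilde A(u)}u$ with $u\in\mathcal S$ form a basis of $C_j$, and both maps become isomorphisms. Hence both take non-torsion classes to non-torsion classes. For $j=0$ these elements form a basis without inverting $UV$, by \eqref{nonpositive}. So $e_\w$ is an isomorphism on $C_0$.

Write $t=t_\w(\widetilde x_+)$. By the last observation there is a homogeneous non-torsion class $\xi\in H_*(C_0)$ with $\gr_\w(\xi)=t$. Since $\widetilde A(\xi)=0$, it has bidegree $(t,t)$.

The class $\Phi\xi$ has $\gr_\w=t+1$. It is torsion, for otherwise $e_\w(\Phi\xi)$ would contradict the maximality of $t$. As
\[
\xi=\Phi\Psi\xi+\Psi\Phi\xi,
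\]
the class $\Psi\xi$ is not torsion. Thus $e_\z(\Psi\xi)$ is a non-torsion class of degree $t+1$.
\end{proof}

Applying $e_\z$ to $\xi$ itself gives the weaker inequality $t_\z(\widetilde x_+)\geq t_\w(\widetilde x_+)$, which is in essence the argument of Ni and Wu \cite{NiWu}. What we need is the improvement by one.

\section{Integer homology sphere summands}

We use that fundamental groups of 3-manifolds are residually finite, and that $S^3$ is the only simply connected closed 3-manifold. Both are consequences of geometrisation; see \cite{Hempel,AFW}.

\begin{prop}\label{knots}
Let $(H,w,z)$ be a doubly pointed diagram of a rational homology sphere $Y=Y'\#Z$, where $Z$ is an integer homology sphere. Suppose that $\gamma_{w,z}$ has non-trivial image under the projection $\pi_1(Y)\to\pi_1(Z)$. If $x_+$ maximises $A$ and $x_-$ minimises $A$, then
\[
t_z(x_+)-t_z(x_-)>t_w(x_+)-t_w(x_-).
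\]
In particular, $x_+$ and $x_-$ are not both solitary.
\end{prop}

\begin{proof}
Choose a finite quotient of $\pi_1(Z)$, of order $n$, in which $\gamma_{w,z}$ survives. Let $\widetilde Z\to Z$ and $\pi:\widetilde Y\to Y$ be the corresponding covers. The factor $\pi_1(Y')$ maps trivially to the deck group, so
\[
\widetilde Y=\widetilde Z\,\#\,\underbrace{Y'\#\cdots\#Y'}_{n}.
\]
The manifold $Z$ has a single $\Spinc$ structure $\s_Z$. Let $\widetilde\s_Z$ be its pull-back to $\widetilde Z$, which is torsion. Any $\s\in\Spinc(Y)$ has the form $\s'\#\s_Z$. Its pull-back restricts to $\widetilde\s_Z$ on $\widetilde Z$, and to $\s'$ on each copy of $Y'$. Proposition \ref{facts}(ii) gives
\begin{equation}\label{dcover}
d(\widetilde Y,\pi^*\s)=d(\widetilde Z,\widetilde\s_Z)+n\,d(Y',\s')=n\,d(Y,\s)+c,
\end{equation}
where $c=d(\widetilde Z,\widetilde\s_Z)-n\,d(Z,\s_Z)$ does not depend on $\s$.

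Let $\psi$ be a domain from $x_+$ to $x_-$. Apply \eqref{key} to $\psi$ and to its preimage $\widetilde\psi$. By \eqref{lift} and \eqref{dcover} we obtain
\begin{align*}
t_\w(\widetilde x_+)-t_\w(\widetilde x_-)&=n\big(t_w(x_+)-t_w(x_-)\big),\\
t_\z(\widetilde x_+)-t_\z(\widetilde x_-)&=n\big(t_z(x_+)-t_z(x_-)\big).
\end{align*}
By Proposition \ref{gain}, the second left-hand side exceeds the first by at least $2$. This proves the inequality. The last assertion follows from \eqref{solitary}.
\end{proof}

\begin{theorem}\label{nosphere}
If an integer homology sphere $Z$ is a connected summand of a strong L-space, then $Z\cong S^3$.
\end{theorem}

\begin{proof}
Let $H$ be a strong diagram of $Y=Y'\#Z$. For each curve $\alpha_i$, place $w$ and $z$ on opposite sides of $\alpha_i$, next to a point of $\alpha_i\setminus\beta$. Then $\gamma_{w,z}$ may be taken to cross $\alpha_i$ once and to miss the other $\alpha$-curves. The loops obtained in this way normally generate the fundamental group of the $\alpha$-handlebody, and hence $\pi_1(Y)$.

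Every generator of $H$ is solitary. By Proposition \ref{knots}, each of these loops lies in the kernel of the surjection $\pi_1(Y)\to\pi_1(Z)$. So $Z$ is simply connected.
\end{proof}

\section{The prime decomposition}

We need the following result of Greene and Levine.

\begin{lemma}[{\cite[Lemma 3.3]{GL}}]\label{split}
Let $H$ be a strong diagram of $Y$ of genus $g$. Suppose that for some $0<k<g$ the curves $\alpha_1,\dots,\alpha_k$ are disjoint from $\beta_{k+1},\dots,\beta_g$. Then isotopies and handleslides transform $H$ into a connected sum $H_1\#H_2$ of strong diagrams. The graphs $G(H_1)$ and $G(H_2)$ are the subgraphs of $G(H)$ induced on the curves of index at most $k$ and of index greater than $k$, respectively.
\end{lemma}

\begin{theorem}\label{visible}
Let $H$ be a strong diagram of $Y$. The non-trivial prime summands of $Y$ correspond bijectively to the components of $G_0(H)$ with more than one edge. Each such component is the intersection graph of a strong diagram of the corresponding summand.
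\end{theorem}

\begin{proof}
We argue by induction on the genus $g$, the case $g=0$ being trivial.

Suppose first that, after renumbering the curves, Lemma \ref{split} applies. In any generator, $\alpha_1,\dots,\alpha_k$ are matched with $\beta_1,\dots,\beta_k$. Hence $G_0(H)$ is the disjoint union of $G_0(H_1)$ and $G_0(H_2)$. The claim follows by induction and the uniqueness of the prime decomposition \cite{Milnor}.

Otherwise, every non-empty proper set of $\alpha$-curves meets more $\beta$-curves than it has elements. By Hetyei's theorem \cite[Theorem 4.1.1]{LP}, the graph $G(H)$ is then connected and each of its edges lies in a perfect matching. So $G_0(H)=G(H)$ is connected.

If this graph has a single edge, then $H$ is the standard genus one diagram of $S^3$. If it has more than one edge, then two edges share a vertex and there are at least two generators. Hence $\det(Y)>1$, and it remains to show that $Y$ is prime. Let $Y=Y_1\#Y_2$. By Proposition \ref{disconnected} one of the two summands has determinant one, and by Theorem \ref{nosphere} this summand is $S^3$.
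\end{proof}

\begin{theorem}\label{summands}
A connected sum $Y_1\#Y_2$ is a strong L-space if and only if both $Y_1$ and $Y_2$ are strong L-spaces.
\end{theorem}

\begin{proof}
The number of generators and the determinant are both multiplicative under connected sums of diagrams. This gives one implication. Conversely, if $Y_1\#Y_2$ is strong, then all its prime summands are strong by Theorem \ref{visible}. By \cite{Milnor}, each $Y_i$ is a connected sum of some of these, or is $S^3$.
\end{proof}

Greene and Levine proved that there are only finitely many strong L-spaces of a given determinant, and that those of determinant at most eight are connected sums of lens spaces \cite[Corollary 1.4 and Theorem 1.5]{GL}. Both results now hold stably.

\begin{corollary}\label{stable}
Only finitely many rational homology spheres of a given determinant occur as connected summands of strong L-spaces. Those of determinant at most eight are connected sums of lens spaces.
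\end{corollary}

\section{Examples}

\begin{example}
The Poincar\'e sphere and the spherical manifolds with non-abelian binary dihedral fundamental group are L-spaces, of determinant one and four respectively. By Corollary \ref{stable}, none of them becomes strong after a connected sum with any 3-manifold.
\end{example}

\begin{example}
Take the connected sum of two standard diagrams of $\mathbb{RP}^3$, and push a finger of $\alpha_1$ across $\beta_2$. The diagram is still strong, and $G(H)$ has become connected. So one has to use $G_0(H)$ in Theorem \ref{visible}.

Now push a finger of $\alpha_2$ across $\beta_1$ as well. The new diagram has eight generators, and $G_0(H)$ is connected. So Theorem \ref{visible} fails for diagrams which are not strong.
\end{example}

\section{Discussion, Perspectives}

Let $M(Y)$ be the least number of generators in a diagram of a rational homology sphere $Y$. This is the simultaneous trajectory number of \cite{OS2}. The question answered here is a special case of the following one, which we do not settle.

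\begin{question}[Greene--Levine \cite{GL}]
Is $M(Y_1\#Y_2)=M(Y_1)\,M(Y_2)$?
\end{question}

Theorem \ref{summands} says that this holds whenever the left-hand side takes its least possible value $\det(Y_1)\det(Y_2)$. Proposition \ref{knots} applies to all diagrams, but it only constrains generators of extremal Alexander grading.

\begin{question}[{Greene--Levine \cite[Question 1.2]{GL}}]
Is every strong L-space the branched double cover of an alternating link?
\end{question}

A connected sum of alternating links is alternating. By Theorem \ref{summands}, it is therefore enough to answer this question for prime manifolds.

\end{document}
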